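\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\scR}{\mathscr{R}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\G}{\Gamma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{On counting the relations of a numerical monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moscariello and Sammartano proved that the Elias--Robbiano--Valla bound for the number of relations of a numerical monoid is eventually attained when multiplicity and embedding dimension differ by a constant, and eventually not attained when the embedding dimension is constant. We give a short, self-contained proof of both statements by counting the corners of a staircase. In the second case, the count improves the bound by a power of the multiplicity. The same argument proves their conjecture on the type.
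\end{abstract}

\maketitle

\section{Introduction}

When does a numerical monoid have as many relations as commutative algebra permits? Moscariello and Sammartano \cite{MS} answered this question in two asymptotic regimes, using the theory of extremal Betti numbers. The purpose of this note is to derive their theorem by elementary counting.

We first fix notation. Let $\G$ be a numerical monoid, that is, a submonoid of $\NN$ with finite complement, and let $g_0<g_1<\cdots<g_e$ be its minimal generators. Its multiplicity is $m=g_0$ and its embedding dimension is $e+1$. Define $\varphi\colon\NN^{e+1}\to\G$ by $\varphi(a)=\sum a_ig_i$. The vectors in $\varphi^{-1}(g)$ are the factorizations of $g$. A presentation of $\G$ is a set of pairs generating the congruence $\ker\varphi=\{(u,v)\mid\varphi(u)=\varphi(v)\}$. We write $\rho(\G)$ for the least size of a presentation, which is the size of every minimal one. The quantity of interest is
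$$
\scR(e,m)=\max\{\rho(\G)\mid \G\text{ has embedding dimension } e+1\text{ and multiplicity } m\}.
$$

Herzog \cite{Herzog} showed that $\scR(2,m)\le3$, whereas $\scR(3,m)$ is unbounded by an example of Bresinsky \cite{Bresinsky}. Small values of $m-e$ are treated in \cite{RGS,EHOOPK,MS}. The general estimate involves Macaulay expansions. If $n=\sum_{i=j}^d\binom{n_i}{i}$ with $n_d>\cdots>n_j\ge j\ge1$, put
$$
n^{\langle d\rangle}=\sum_{i=j}^d\binom{n_i+1}{i+1},\qquad n_{\langle d\rangle}=\sum_{i=j}^d\binom{n_i-1}{i},
$$
and put $0^{\langle d\rangle}=0_{\langle d\rangle}=0$. Given $e<m$, define $r$ and $s$ by $\binom{e+r-1}{r-1}\le m<\binom{e+r}{r}$ and $s=m-\binom{e+r-1}{r-1}$, and set
$$
\scC(e,m)=\binom{e+r-1}{r}+s^{\langle r\rangle}-s,\qquad
\scD(e,m)=\binom{e+r-2}{r-1}+s_{\langle r\rangle}.
$$
A theorem of Elias, Robbiano and Valla \cite{ERV} on perfect ideals gives $\scR(e,m)\le\scC(e,m)$. We reprove the following result, without assuming that inequality.

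\begin{thm}[{\cite[Theorem 1.2]{MS}}]\label{Main}
Let $3\le e<m$.
\begin{enumerate}
\item If $m-e$ is fixed, then $\scR(e,m)=\scC(e,m)$ for all sufficiently large $m$.
\item If $e$ is fixed, then $\scR(e,m)<\scC(e,m)$ for all sufficiently large $m$.
\end{enumerate}
\end{thm}

Part (2) turns out to hold because the two sides have different orders of growth. We show that
$$
\scR(e,m)\le 4e\,m^{1-\frac1{e-1}}\qquad\text{and}\qquad \scC(e,m)>m^{1-\frac1e}.
$$

The method also applies to $\type(\G)$, the number of $p\in\NN\setminus\G$ such that $p+g\in\G$ for all nonzero $g\in\G$. Define $\scT(e,m)$ like $\scR(e,m)$, with the type in place of $\rho$.

\begin{thm}\label{MainType}
Let $3\le e<m$.
\begin{enumerate}
\item If $m-e$ is fixed, then $\scT(e,m)=\scD(e,m)$ for all sufficiently large $m$.
\item If $e$ is fixed, then $\scT(e,m)<\scD(e,m)$ for all sufficiently large $m$.
\end{enumerate}
\end{thm}

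The first part is \cite[Theorem 1.4]{MS}. The second is \cite[Conjecture 5.3]{MS}, which is listed as open in the 2026 update of the survey \cite{MSsurvey}.

We close the introduction by comparing methods. The only earlier proof of Theorem \ref{Main} known to us is the original one. It passes to an artinian graded algebra and uses the Bigatti--Hulett--Pardue theorem and Valla's theorem \cite{Valla}. For part (2), it also needs a strict form of Valla's inequality, obtained from hyperplane sections of lexsegment ideals, and a sumset estimate that forces a relation of low degree. None of these is used here. We bound $\rho(\G)$ by the number of corners of a staircase of $m$ points in $\NN^e$. For part (1), one short induction bounds the number of corners, and the monoids constructed in \cite[Theorem 3.2]{MS} attain the bound. For part (2), all corners but one lie on the coordinate hyperplanes, so they are counted as if there were one dimension fewer.

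Several ingredients are known, although we prove them all. The staircase appears in Zhai's work on Wilf's conjecture \cite{Zhai}, as does counting along lines parallel to the axes. In Lemma \ref{LemmaRho}, the inequality is the usual passage to an initial ideal (compare \cite[Theorem 6.2]{BMO}), and the equality is due to Rosales \cite{Rosales}. Lemma \ref{LemmaGrowth} is a variant of Macaulay's growth bound, and its proof uses the splitting familiar from inductive proofs of the Kruskal--Katona theorem, such as \cite{Frankl}. Lemma \ref{LemmaNotch} is the observation of Fiduccia, Forcade and Zito \cite{FFZ} that a Cayley tile has at most one notch; see also \cite[Lemma 2.1]{FXZ}. For monoids with four generators, corners and their supports are studied in \cite{BMO,Chomicz}. What we have not found in the literature is the use of the notch lemma to lower the order of growth of $\rho(\G)$ and $\type(\G)$ in every embedding dimension.

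\section{Combinatorial toolbox}

In this section we attach a staircase to a numerical monoid and relate its corners to presentations.

\subsection{Staircases}
Let $\bb_0,\ldots,\bb_e$ be the standard basis of $\NN^{e+1}$, and identify $\NN^e$ with the submonoid generated by $\bb_1,\ldots,\bb_e$. The \emph{degree} of a vector is the sum of its coordinates, and $\le$ is the componentwise order. A \emph{staircase} is a finite nonempty set $D\subseteq\NN^e$ such that $u\le a\in D$ implies $u\in D$, for $u\in\NN^e$. Its \emph{corners} are the minimal elements of $\NN^e\setminus D$. They form a finite antichain $K$, and $D\cup K$ is the set of vectors $a$ such that every $u<a$ lies in $D$. We write $D^+$ for the set of vectors of degree at least $3$ in $D\cup K$.

\subsection{The staircase of a monoid}
The Ap\'ery set $\Ap(\G)=\{g\in\G\mid g-m\notin\G\}$ consists of the least elements of $\G$ in the $m$ residue classes modulo $m$. All factorizations of its elements lie in $\NN^e$.

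Call $a,u\in\NN^e$ \emph{congruent} if $\varphi(a)\equiv\varphi(u)\pmod m$. Order $\NN^e$ by the value of $\varphi$, breaking ties lexicographically. This is a well-order $\prec$ compatible with addition. Let $\bar a$ be the $\prec$-least vector congruent to $a$, and put
$$
D_\G=\{\bar a\mid a\in\NN^e\}.
$$
Thus $D_\G$ consists of $m$ pairwise incongruent vectors, one factorization for each element of $\Ap(\G)$. In particular it contains $0,\bb_1,\ldots,\bb_e$, the only factorizations of $0,g_1,\ldots,g_e$. It is a staircase: if $u\le a$ and $\bar u\prec u$, then $a-u+\bar u$ is congruent to $a$ and precedes it, so $a\notin D_\G$. We denote its set of corners by $K_\G$.

We say that $\Ap(\G)$ has \emph{unique factorization} if each of its elements has only one factorization. In that case $D_\G=\varphi^{-1}(\Ap(\G))$.

\begin{lemma}\label{LemmaRho}
We have $\rho(\G)\le|K_\G|$, with equality if $\Ap(\G)$ has unique factorization.
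\end{lemma}

\begin{proof}
A set $\sigma\subseteq\ker\varphi$ defines a graph on $\NN^{e+1}$ with edges $\{u+z,v+z\}$, where $(u,v)\in\sigma$, $u\ne v$ and $z\in\NN^{e+1}$. The set is a presentation exactly when every fiber of $\varphi$ is connected.

For each corner $c$, take the pair $(c,\bar c+k\bb_0)$, where $km=\varphi(c)-\varphi(\bar c)$. If $a\in\NN^e\setminus D_\G$, then $a\ge c$ for some corner $c$, and this pair joins $a+h\bb_0$ to $a'+(h+k)\bb_0$, where $a'=a-c+\bar c\prec a$. Repeating this step connects every vector to $D_\G+\NN\bb_0$, a set on which $\varphi$ is injective. Hence these $|K_\G|$ pairs form a presentation.

Now assume unique factorization, and let $\sigma$ be any presentation. If $c$ is a corner, then $\varphi(c)\notin\Ap(\G)$, so $\varphi(c)$ has a factorization involving $\bb_0$. Thus some path leads from $c$ to a vector that is not a corner. Assign to $c$ the first edge of a shortest such path. Different corners receive different edges, since $c$ is the endpoint farther from the non-corners. If $c=u+z$ lies on the edge $\{u+z,v+z\}$, then $z=0$: otherwise $u\in D_\G$, and $v$ is a second factorization of $\varphi(u)\in\Ap(\G)$. So the assigned edges are themselves pairs of $\sigma$, and $|\sigma|\ge|K_\G|$.
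\end{proof}

\section{The region where the bound is attained}\label{SectionSharp}

Here we prove Theorem \ref{Main} (1). The staircase $D_\G$ has $n=m-e-1$ elements of degree at least $2$. Since $D_\G\cup K_\G$ contains every vector of degree at most $2$, we have $m+|K_\G|=1+e+\binom{e+1}{2}+|D_\G^+|$, that is,
\begin{equation}\label{EqCorners}
|K_\G|=\binom{e+1}{2}+|D_\G^+|-n.
\end{equation}
We shall compare $|D_\G^+|$ with $n^{\langle2\rangle}$. List the pairs $(i,j)$ with $1\le i\le j$ in the order
$$
(1,1),\ \ (1,2),(2,2),\ \ (1,3),(2,3),(3,3),\ \ \ldots
$$
Let $P_n$ be the set of the first $n$ pairs and let $(q,t)$ be the last of them, with $q=t=0$ if $n=0$. Then $n=\binom t2+q$. For $n>0$, the Macaulay expansion of $n$ is $\binom t2+\binom q1$ if $q<t$, and $\binom{t+1}2$ if $q=t$. In all cases,
\begin{equation}\label{EqSum}
n^{\langle2\rangle}=\binom{t+1}{3}+\binom{q+1}{2}=\sum_{(i,j)\in P_n}i.
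\end{equation}

\begin{lemma}\label{LemmaGrowth}
If a staircase $D$ has $n$ elements of degree at least $2$, then $|D^+|\le n^{\langle2\rangle}$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, then $D^+$ is empty. Otherwise, choose $k$ such that $L=\{u\in\NN^e\mid u\ne0,\ u+\bb_k\in D\}$ is nonempty, and let $d=|L|$. The staircase $\{a\in D\mid a_k=0\}$ has $n-d$ elements of degree at least $2$. By induction, at most $(n-d)^{\langle2\rangle}$ vectors $a\in D^+$ have $a_k=0$.

If $a\in D^+$ and $a_k>0$, then $a-\bb_k$ is an element of $D$ of degree at least $2$. Write it as a sum of two nonzero vectors; both lie in $L$, because every vector strictly below $a$ is in $D$. So there are at most $\min\{n,\binom{d+1}2\}$ such vectors $a$.

It remains to see that this minimum is at most $n^{\langle2\rangle}-(n-d)^{\langle2\rangle}$, which is the sum of the last $d$ terms of the sum in \eqref{EqSum}. The last $t$ terms are
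$$
q,\,q+1,\,\ldots,\,t-1,\quad 1,\,2,\,\ldots,\,q,
$$
the first run being empty if $q=t$. They add up to $\binom t2+q=n$, which settles the case $d\ge t$. If $d<t$, the last $d$ terms are distinct positive integers, so their sum is at least $\binom{d+1}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (1)]
Fix $n=m-e-1$. For large $m$ we have $n<\binom{e+1}2$, so that $r=2$, $s=n$ and
$$
\scC(e,m)=\binom{e+1}{2}+n^{\langle2\rangle}-n.
$$
Lemma \ref{LemmaRho}, equation \eqref{EqCorners} and Lemma \ref{LemmaGrowth} give $\scR(e,m)\le\scC(e,m)$.

For the reverse inequality we use the monoids of \cite[Theorem 3.2]{MS}. Put $\alpha_i=2^i-1$ and $\theta=\alpha_q+\alpha_t$. The sums $\alpha_i+\alpha_j$ increase strictly along our list of pairs. They are positive and even, so none of them is an $\alpha_h$. For $m>\theta$, the set
\begin{equation}\label{EqMonoid}
\G=\{0\}\cup\{m+\alpha_i\mid0\le i\le t\}\cup\{g\in\NN\mid g>m+\theta\}
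\end{equation}
contains every integer $\ge2m$, so it is a numerical monoid of multiplicity $m$. Its minimal generators $g_0<\cdots<g_{e'}$ satisfy $g_i=m+\alpha_i$ for $i\le t$ and $g_i>m+\theta$ for $i>t$.

The elements of $\Ap(\G)$ are at most $2m+\theta<3m$, so their factorizations have degree at most $2$. For $1\le i\le j\le e'$, we have
$$
g_i+g_j-m\notin\G\iff j\le t\text{ and }\alpha_i+\alpha_j\le\theta\iff(i,j)\in P_n.
$$
Thus $\Ap(\G)$ consists of $0,g_1,\ldots,g_{e'}$ and the $n$ distinct sums $g_i+g_j$ with $(i,j)\in P_n$, and it has unique factorization. Counting its elements gives $m=1+e'+n$, so $e'=e$, and
\begin{equation}\label{EqStaircase}
D_\G=\{0,\bb_1,\ldots,\bb_e\}\cup\{\bb_i+\bb_j\mid(i,j)\in P_n\}.
\end{equation}
If $(i,j)\in P_n$ and $1\le h\le i$, then $(h,i)$ and $(h,j)$ are in $P_n$ too, so $\bb_h+\bb_i+\bb_j\in D_\G^+$. By \eqref{EqSum}, this gives $|D_\G^+|\ge n^{\langle2\rangle}$. Hence $\rho(\G)=|K_\G|\ge\scC(e,m)$ by Lemma \ref{LemmaRho} and \eqref{EqCorners}.
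\end{proof}

\section{The region where the bound is not attained}

We turn to Theorem \ref{Main} (2), whose proof is independent of Section \ref{SectionSharp}. Let $\G$ have multiplicity $m$ and embedding dimension $e+1\ge4$. Two observations locate the corners of $D_\G$.

\begin{lemma}\label{LemmaNotch}
At most one corner $c\in K_\G$ has $c_1,\ldots,c_e>0$.
\end{lemma}

\begin{proof}
Let $c$ be such a corner. If $\bar c_i>0$ for some $i$, then $c-\bb_i$ and $\bar c-\bb_i$ are distinct congruent elements of $D_\G$, which is impossible. So $\bar c=0$. Therefore $c-\bb_1$ is the unique $a\in D_\G$ with $\varphi(a)\equiv-g_1\pmod m$, and this determines $c$.
\end{proof}

\begin{lemma}\label{LemmaLines}
Let $A\subseteq D_\G\cup K_\G$ be an antichain and $N$ a positive integer. At most $em/N$ elements of $A$ lie outside the cube $\{0,\ldots,N-1\}^e$.
\end{lemma}

\begin{proof}
Fix $i$. Each $a\in A$ with $a_i\ge N$ yields $N$ points $a-\bb_i,\ldots,a-N\bb_i$ of $D_\G$. No point arises twice, because a line parallel to an axis meets an antichain at most once. So there are at most $m/N$ such vectors $a$ for each $i$.
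\end{proof}

The next statement contains Theorem \ref{Main} (2).

\begin{thm}\label{ThmGrowth}
For $3\le e<m$ we have $\scR(e,m)\le4e\,m^{1-\frac1{e-1}}$ and $\scC(e,m)>m^{1-\frac1e}$. In particular, $\scR(e,m)<\scC(e,m)$ whenever $m\ge(4e)^{e(e-1)}$.
\end{thm}

\begin{proof}
Let $x=m^{1/(e-1)}$ and $N=\lfloor x\rfloor\ge x/2$. By Lemma \ref{LemmaNotch}, the corners in the cube $\{0,\ldots,N-1\}^e$ lie on its $e$ faces $\{a_i=0\}$, with at most one exception. Each face is covered by $N^{e-2}$ lines parallel to an axis, and each line contains at most one corner. Lemmas \ref{LemmaRho} and \ref{LemmaLines} now give
$$
\rho(\G)\le|K_\G|\le\frac{em}{N}+eN^{e-2}+1\le4e\,x^{e-2}=4e\,m^{1-\frac1{e-1}}.
$$
On the other hand, $\binom{e+r}{r}=\prod_{i=1}^e(1+\frac ri)$, and removing the smallest of these $e$ factors leaves $\binom{e+r-1}{r}$. Hence
\begin{equation}\label{EqLower}
\binom{e+r-1}{r}\ge\binom{e+r}{r}^{1-\frac1e}>m^{1-\frac1e}.
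\end{equation}
Since $s^{\langle r\rangle}\ge s$, it follows that $\scC(e,m)>m^{1-\frac1e}$. The last assertion holds because $\frac1{e-1}-\frac1e=\frac1{e(e-1)}$.
\end{proof}

\begin{remark}
For $e=3$ we obtain $\scR(3,m)\le12\sqrt m$, which has the order of growth predicted in \cite[Conjecture 7.1]{EHOOPK}. Our threshold for the strict inequality is crude, however. The proof of \cite[Theorem 4.4]{MS} yields the smaller threshold $\binom{e+k}{k}$, where $k=\lceil3+3\sqrt e\,\rceil$.
\end{remark}

\section{Consequences for the type}

Finally we prove Theorem \ref{MainType}, replacing the corners by the set $M_\G$ of maximal elements of $D_\G$ with respect to $\le$. Substituting $g=p+m$ in the definition shows that $\type(\G)$ counts the $g\in\Ap(\G)$ such that $g+g_i\notin\Ap(\G)$ for $i=1,\ldots,e$. The vector of $D_\G$ representing such an element is maximal, and the converse holds when $D_\G=\varphi^{-1}(\Ap(\G))$. So $\type(\G)\le|M_\G|$, with equality if $\Ap(\G)$ has unique factorization.

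\begin{proof}[Proof of Theorem \ref{MainType} (1)]
Keep the notation of Section \ref{SectionSharp}. The Macaulay expansion given there shows that $n_{\langle2\rangle}=n-t$. For large $m$ we therefore have $\scD(e,m)=e+n-t=m-1-t$.

Let $\ell$ be the number of nonzero, non-maximal elements of $D_\G$, so that $|M_\G|=m-1-\ell$. Every element of $D_\G$ of degree at least $2$ is a sum of two of them. Hence $\binom{\ell+1}2\ge n$, which forces $\ell\ge t$ and $\type(\G)\le m-1-t$. For the monoid \eqref{EqMonoid}, these $\ell$ elements are among $\bb_1,\ldots,\bb_t$ by \eqref{EqStaircase}, and $\Ap(\G)$ has unique factorization. Thus it attains equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainType} (2)]
For $a\in M_\G$, each of $a+\bb_1$ and $a+\bb_2$ lies above a corner. These two corners differ, since no corner is $\le a$. By Lemma \ref{LemmaNotch}, we can therefore choose $i\in\{1,2\}$, a corner $c\le a+\bb_i$, and $j\in\{1,\ldots,e\}$ with $c_j=0$. Here $j\ne i$, again because $c\not\le a$. Call $(i,j)$ the label of $a$.

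Suppose that $a'\in M_\G$ has the same label as $a$ and agrees with it outside the coordinates $i$ and $j$. If $a'_i>a_i$, then $c\le a'$, which is impossible. By symmetry $a'_i=a_i$, so $a$ and $a'$ are comparable, hence equal. Thus an element of $M_\G$ is determined by its label and its other $e-2$ coordinates.

There are fewer than $2e$ labels. With $N$ as in the proof of Theorem \ref{ThmGrowth}, Lemma \ref{LemmaLines} gives
$$
\type(\G)\le|M_\G|\le\frac{em}N+2eN^{e-2}\le4e\,m^{1-\frac1{e-1}}.
$$
By \eqref{EqLower} and the inequality $er\ge e+r-1$, we also have
$$
\scD(e,m)\ge\binom{e+r-2}{r-1}=\frac{r}{e+r-1}\binom{e+r-1}{r}>\frac1e\,m^{1-\frac1e}.
$$
So $\scT(e,m)<\scD(e,m)$ for all $m\ge(4e^2)^{e(e-1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bresinsky} H. Bresinsky, \emph{On prime ideals with generic zero $x_i=t^{n_i}$}, Proc. Amer. Math. Soc. 47 (1975), 329--332.

\bibitem{BMO} C. Brower, J. McDonough, C. O'Neill, \emph{Numerical semigroups, polyhedra, and posets IV: walking the faces of the Kunz cone}, arXiv:2401.06025.

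\bibitem{Chomicz} K. Chomicz, \emph{The type and cardinality of minimal presentations of numerical semigroups with embedding dimension four}, arXiv:2609.04000.

\bibitem{ERV} J. Elias, L. Robbiano, G. Valla, \emph{Number of generators of ideals}, Nagoya Math. J. 123 (1991), 39--76.

\bibitem{EHOOPK} C. Elmacioglu, K. Hilmer, C. O'Neill, M. Okandan, H. Park-Kaufmann, \emph{On the cardinality of minimal presentations of numerical semigroups}, Algebr. Comb. 7 (2024), 753--771.

\bibitem{FFZ} C. M. Fiduccia, R. W. Forcade, J. S. Zito, \emph{Geometry and diameter bounds of directed Cayley graphs of abelian groups}, SIAM J. Discrete Math. 11 (1998), 157--167.

\bibitem{Frankl} P. Frankl, \emph{A new short proof for the Kruskal--Katona theorem}, Discrete Math. 48 (1984), 327--329.

\bibitem{FXZ} M. Fu, F. Xue, C. Zong, \emph{Lower bounds on lattice covering densities of simplices}, arXiv:2202.06025.

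\bibitem{Herzog} J. Herzog, \emph{Generators and relations of abelian semigroups and semigroup rings}, Manuscripta Math. 3 (1970), 175--193.

\bibitem{MS} A. Moscariello, A. Sammartano, \emph{On minimal presentations of numerical monoids}, arXiv:2405.19810.

\bibitem{MSsurvey} A. Moscariello, A. Sammartano, \emph{Open problems on relations of numerical semigroups}, arXiv:2406.00790v2 (2026).

\bibitem{Rosales} J. C. Rosales, \emph{Numerical semigroups with Ap\'ery sets of unique expression}, J. Algebra 226 (2000), 479--487.

\bibitem{RGS} J. C. Rosales, P. A. Garc\'ia-S\'anchez, \emph{On numerical semigroups with high embedding dimension}, J. Algebra 203 (1998), 567--578.

\bibitem{Valla} G. Valla, \emph{On the Betti numbers of perfect ideals}, Compositio Math. 91 (1994), 305--319.

\bibitem{Zhai} A. Zhai, \emph{An asymptotic result concerning a question of Wilf}, arXiv:1111.2779.

\end{thebibliography}

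\end{document}
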